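\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{nothing}[theorem]{}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Existence of stable holomorphic triples over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

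\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the ranks, degrees and parameters $\alpha$ for which there is an $\alpha$-stable, or an $\alpha$-semistable, holomorphic triple on the complex projective line. The criterion is numerical and is recursive in the rank. It reduces to a few explicit inequalities once $\alpha$ is at least twice the larger rank. For fixed ranks this gives the interval of stability in closed form for all degrees, with finitely many exceptions up to twist. We also give bounds which depend only on the ratio of the ranks, and examples where the explicit inequalities do not suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{triple} $T=(E_1,E_2,\varphi)$ on $\bbP^1=\bbP^1_{\mathbb C}$ consists of two vector bundles and a morphism $\varphi:E_2\to E_1$. Its \emph{type} is $t=(n_1,n_2,d_1,d_2)$, where $n_i$ and $d_i$ are the rank and the degree of $E_i$. We allow one of the two bundles to be zero. For a real number $\alpha$, the \emph{slope} of $T$ is
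$$
\mu_\alpha(T)=\mu_\alpha(t)=\frac{d_1+d_2+\alpha n_2}{n_1+n_2}.
$$
The triple is \emph{$\alpha$-stable} (resp.\ \emph{$\alpha$-semistable}) if each non-zero proper subtriple has smaller slope (resp.\ smaller or equal slope). We call a type $\alpha$-stable or $\alpha$-semistable if it is the type of such a triple. Thus $t$ is $\alpha$-stable when the moduli space $\calN_\alpha(t)$ of $\alpha$-stable triples of type $t$ is non-empty. Our problem is to find all these types.
\bigskip

One reason to ask this comes from gauge theory. By Bradlow and Garc\'ia-Prada \cite{BG}, stable triples correspond to irreducible solutions of the coupled vortex equations. The problem is therefore to decide when these equations have an irreducible solution on the sphere.

In higher genus the answer is largely known. For $n_1,n_2\geq1$ put $\mu_i=d_i/n_i$ and
$$
\alpha_m=\mu_1-\mu_2,\qquad \alpha_M=\frac{2\max(n_1,n_2)}{|n_1-n_2|}\,\alpha_m\quad\text{if }n_1\neq n_2 .
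$$
On any curve, stability with $n_1\neq n_2$ forces $\alpha_m<\alpha<\alpha_M$. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} proved the converse in genus $g\geq2$ for $\alpha\geq 2g-2$.

The converse is false on $\bbP^1$, where most ranks and degrees carry no semistable bundle. The genus zero case was taken up by Pasotti and Prantil \cite{PP}. They compared triples with the coherent systems studied by Lange and Newstead \cite{LN}, which deals with $n_2=1$, and they treated some further cases. One can also approach moduli of triples through recursions for their motivic classes \cite{GHS}. These involve subtractions and do not exhibit which classes vanish. To our knowledge no numerical criterion was available in arbitrary rank.
\bigskip

If $n_1n_2=0$, a triple is just a vector bundle. Its type is semistable when the rank divides the degree, and stable when the rank is $1$. If $n_1n_2\neq0$, stable triples exist only for $\alpha>0$ \cite{BG}. \emph{We assume $\alpha>0$ throughout the paper.}

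\subsection{The main theorem}

Let $n_1,n_2\geq1$. Put $\tau=\mu_\alpha(t)$, and $\nu=(d_1-d_2)/(n_1-n_2)$ if $n_1\neq n_2$. Say that $t$ is \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
\tau-\alpha\leq\lfloor\mu_2\rfloor,\qquad \lceil\mu_2\rceil\leq\tau-\frac\alpha2\leq\lfloor\mu_1\rfloor,\qquad \lceil\mu_1\rceil\leq\tau,\\
\tau\leq\lfloor\nu\rfloor\ \text{ if }n_1>n_2,\qquad \lceil\nu\rceil\leq\tau-\alpha\ \text{ if }n_1<n_2 ,
\end{gathered}
\end{equation}
and \emph{strictly admissible} if all these inequalities are strict.

The Euler form on types is
\begin{equation}\label{euler}
\chi(t,t')=\chi_{11}+\chi_{22}-\chi_{21},\qquad \chi_{ij}=n_in'_j+n_id'_j-d_in'_j .
\end{equation}
An \emph{obstruction} for $t$ is a decomposition $t=t_1+\dots+t_s$, with $s\geq 2$, into $\alpha$-semistable types such that
$$
\mu_\alpha(t_1)>\dots>\mu_\alpha(t_s)\geq\mu_\alpha(t_1)-1\qquad\text{and}\qquad\chi(t_i,t_j)=0\ \text{ for all }i<j .
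$$
Our main result, proved in \S\ref{proofmain}, reads as follows.

\begin{theorem}\label{main}
Let $t$ be a type with $n_1,n_2\geq1$.

(i) The type $t$ is $\alpha$-semistable if and only if it is admissible and has no obstruction.

(ii) The type $t$ is $\alpha$-stable if and only if it is $\alpha$-semistable and is not of the form $t'+t''$ with $t'$ $\alpha$-stable, $t''$ $\alpha$-semistable, $\mu_\alpha(t')=\mu_\alpha(t'')$ and $\chi(t',t'')\geq0$.
\end{theorem}

The summands which occur have smaller total rank than $t$, and slope in $[\tau-1,\tau+1]$. By (\ref{adm}) their degrees lie in an explicit finite set. So the theorem decides every case by finitely many comparisons of numbers.

\begin{corollary}\label{cor}
Let $t$ be a type with $n_1,n_2\geq1$.

(i) For any $N\geq 1$, the type $Nt$ is $\alpha$-semistable if and only if $t$ is.

(ii) The set of $\alpha$ for which $t$ is $\alpha$-stable is an interval, possibly empty. On this interval the spaces $\calN_\alpha(t)$ are irreducible, unirational and birational to each other.
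\end{corollary}

\begin{remark}
The shape of Theorem \ref{main} is modelled on earlier work. Orthogonality of the Harder--Narasimhan factors of a general object goes back to Dr\'ezet and Le Potier \cite{DL} for $\bbP^2$; for quivers see Schofield \cite{Sch} and Reineke \cite{Re}. Coskun and Huizenga \cite{CH} turned it into an existence criterion on Hirzebruch surfaces. In the surface case one needs an irreducible stack which is larger than the semistable one, and one uses the prioritary sheaves of Hirschowitz and Laszlo \cite{HL}. The stack of triples of a given type is in general reducible too. We use instead the triples whose Harder--Narasimhan slopes differ by less than $2$ (Propositions \ref{width} and \ref{key}).
\end{remark}

\subsection{Explicit results}

For large $\alpha$ the recursion disappears (see \S\ref{large}).

\begin{theorem}\label{closed}
Let $n_1,n_2\geq 1$. Assume that $\alpha>2\max(n_1,n_2)-2$, or that $\min(n_1,n_2)=1$.

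(i) The type $t$ is $\alpha$-semistable if and only if it is admissible.

(ii) The type $t$ is $\alpha$-stable if and only if it is strictly admissible, with the following exceptions, where $e\in\Z$. The type $(1,1,e,e)$ is $\alpha$-stable. The type $(r,r,r(e+1),re)$ with $r\geq2$ is not.
\end{theorem}

Write $n=n_1+n_2$ and $\{u\}=u-\lfloor u\rfloor$. By duality (\S\ref{slopes}) it is enough to consider $n_1\geq n_2$.

\begin{corollary}\label{interval}
Assume that $n_1\geq n_2\geq1$, $n_1\geq2$ and $\mu_1-\mu_2\geq2n_1-2$. Then $\calN_\alpha(t)\neq\emptyset$ if and only if
$$
\alpha_m+n\max\left(\frac{\{-\mu_1\}}{n_2},\frac{\{\mu_2\}}{n_1}\right)<\alpha<\alpha_M-n\max\left(\frac{\{\nu\}}{n_2},\frac{2\{-\mu_2\}}{n_1-n_2}\right),
$$
where the upper bound is omitted if $n_1=n_2$.
\end{corollary}

A semistable type has $\mu_1\geq\mu_2$. Hence for fixed ranks only finitely many types, up to tensoring by a line bundle, are left to the recursion.

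The hypothesis of Corollary \ref{interval} becomes stronger when $t$ is replaced by a multiple. The next statement, proved in \S\ref{uniform}, does not have this defect. It shows that the interval $(\alpha_m,\alpha_M)$ of higher genus is correct up to an error which depends only on $n_1/n_2$.

\begin{theorem}\label{ratio}
Assume that $n_1\geq n_2\geq1$ and $\alpha>\alpha_m+6n/n_2$. Assume also that
$$
\alpha<\alpha_M-\frac{12\,n\,n_1}{n_2(n_1-n_2)}\ \text{ if }n_1>n_2,\qquad\alpha_m>12\ \text{ if }n_1=n_2 .
$$
Then $\calN_\alpha(t)\neq\emptyset$.
\end{theorem}

\subsection{Example: the case $n_2=2$}

Obstructions already occur for $n_2=2$ (see \S\ref{examples}).

For $e\geq2$, the interval of stability of $(e+2,2,0,-2e-1)$ starts at $e+1+2/e$, whereas strict admissibility starts at $e+1+1/(e+2)$. So the bound on $\alpha$ in Theorem \ref{closed} cannot be halved.

The type $(7,2,-1,-7)$ is strictly admissible for $4<\alpha<38/5$, and its moduli space has expected dimension $9$. Yet it is not $\alpha$-stable for any $\alpha$.

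\section{Triples over the projective line: Generalities}

From now on $\alpha>0$ is fixed, and we usually drop it from the terminology.

\subsection{Stability and extension groups}

\begin{nothing}\textbf{Slopes.}\label{slopes}
A subtriple of $(E_1,E_2,\varphi)$ is a pair of subsheaves $F_i\subseteq E_i$ with $\varphi(F_2)\subseteq F_1$. It is \emph{saturated} if both $F_i$ are subbundles. By a \emph{filtration} of a triple $X$ we always mean a chain $0=X_0\subset X_1\subset\dots\subset X_s=X$ of saturated subtriples, and we write $T_i=X_i/X_{i-1}$.

Harder--Narasimhan and Jordan--H\"older filtrations exist and have their usual properties (see \cite{BG,BGG}). Let $\tau_+(T)$ and $\tau_-(T)$ be the largest and smallest slopes of the Harder--Narasimhan factors of $T$. We call $\tau_+(T)-\tau_-(T)$ the \emph{width} of $T$. We have
\begin{equation}\label{homslope}
\Hom(T,T')\neq0\ \Longrightarrow\ \tau_-(T)\leq\tau_+(T').
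\end{equation}
Tensoring by $\calO(1)$ adds $1$ to all slopes.

The dual triple $T^*=(E_2^*,E_1^*,{}^t\varphi)$ has type $(n_2,n_1,-d_2,-d_1)$ and slope $\alpha-\mu_\alpha(T)$. Duality preserves (semi)stability and (strict) admissibility, and it exchanges the two arguments of $\chi$.

A bundle on $\bbP^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most $1$. There is exactly one balanced bundle $E$ of each rank and degree. It satisfies $H^1(\sEnd E)=0$, and it is the general member of a versal deformation of any bundle of that rank and degree.
\end{nothing}

\begin{nothing}\textbf{The complex of morphisms.}
For triples $T$ and $T'$, let $C(T,T')$ be the complex in degrees $0,1$
$$
\sHom(E_1,E_1')\oplus\sHom(E_2,E_2')\longrightarrow\sHom(E_2,E_1'),\qquad(f_1,f_2)\longmapsto f_1\varphi-\varphi'f_2 .
$$
Put $\Ext^i(T,T')=\bbH^i(C(T,T'))$, as in \cite[\S3]{BGG}. These groups vanish for $i>2$. By Riemann--Roch, the alternating sum of their dimensions is the number $\chi(t,t')$ of (\ref{euler}).

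The kernel $\calK(T,T')$ of the differential is the vector bundle of local morphisms $T\to T'$. Its $H^1$ injects into $\Ext^1(T,T')$. Hence
\begin{equation}\label{gg}
\Ext^1(T,T')=0\ \Longrightarrow\ \calK(T,T')(1)\text{ is globally generated}.
\end{equation}
By Serre duality, $\Ext^2(T,T')^*$ is the space of $\psi:E_1'\to E_2(-2)$ with $\varphi\psi=0$ and $\psi\varphi'=0$. That is,
\begin{equation}\label{serre}
\Ext^2(T,T')^*\simeq\Hom\big(\coker\varphi',(\ker\varphi)(-2)\big).
\end{equation}
\end{nothing}

\subsection{Necessary conditions}

For a line bundle $L$, we call $(L,0,0)$, $(L,L,{\rm id})$ and $(0,L,0)$ \emph{elementary} triples, and we omit the morphism from their notation. They are stable, of slopes $\deg L$, $\deg L+\alpha/2$ and $\deg L+\alpha$ respectively. For any triple $T$ we have
\begin{equation}\label{elem}
\begin{aligned}
\Hom((L,0),T)&=\Hom(L,E_1),&\Hom(T,(L,0))&=\Hom(\coker\varphi,L),\\
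\Hom((L,L),T)&=\Hom(L,E_2),&\Hom(T,(L,L))&=\Hom(E_1,L),\\
\Hom((0,L),T)&=\Hom(L,\ker\varphi),\qquad&\Hom(T,(0,L))&=\Hom(E_2,L).
\end{aligned}
\end{equation}
A triple in which $\varphi$ is zero, or an isomorphism, is a direct sum of elementary triples.

\begin{lemma}\label{necessary}
Let $T$ be a semistable triple of type $t$ and slope $\tau$.

(i) The line bundle summands of $E_1$ have degrees in $[\tau-\alpha/2,\tau]$. Those of $E_2$ have degrees in $[\tau-\alpha,\tau-\alpha/2]$.

(ii) If $n_1,n_2\geq1$ then $t$ is admissible. If moreover $T$ is stable and not elementary, then $t$ is strictly admissible.
\end{lemma}

\begin{proof}
Assertion (i) follows from (\ref{homslope}) and (\ref{elem}), and it gives the first line of (\ref{adm}).

For the second line we may assume $n_1>n_2$, by duality. By (\ref{elem}), the line bundle summands of $\coker\varphi$ have degree at least $c=\lceil\tau\rceil$. Those of $\ker\varphi$ have degree at most $\tau-\alpha<c$. Torsion has non-negative degree, so
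$$
d_1-d_2=\deg\coker\varphi-\deg\ker\varphi\geq c\,(n_1-n_2).
$$
Thus $\lfloor\nu\rfloor\geq c\geq\tau$.

If $T$ is stable and not elementary, it has no non-zero morphism to or from an elementary triple of slope $\tau$. The intervals in (i) may then be taken open, and we may take $c=\lfloor\tau\rfloor+1$.
\end{proof}

\begin{lemma}\label{ext2}
If $\tau_+(T)-\tau_-(T')<\alpha+2$, then $\Ext^2(T,T')=0$.
\end{lemma}

\begin{proof}
If $\Ext^2(T,T')\neq0$, then by (\ref{serre}) some line bundle summand $L$ of $\ker\varphi$ satisfies $\Hom(\coker\varphi',L(-2))\neq0$. By (\ref{homslope}) and (\ref{elem}) we get $\deg L+\alpha\leq\tau_+(T)$ and $\deg L-2\geq\tau_-(T')$, against the hypothesis.
\end{proof}

\subsection{Deformations}

We recall some standard facts; see \cite[\S3]{BGG} for triples and \cite[\S1]{DL} for filtrations. First order deformations of a triple $X$ are classified by $\Ext^1(X,X)$. If $\Ext^2(X,X)=0$, the stack of triples is smooth at $X$.

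A filtration of $X$ defines a subcomplex $C_+\subseteq C(X,X)$, formed by the maps which preserve it. Put $C_-=C(X,X)/C_+$. Then $C_+$ is an iterated extension of the $C(T_i,T_j)$ with $i\geq j$, and $C_-$ is an iterated extension of those with $i<j$.

Let $X$ be the member at $o$ of a family of triples over $S$. Let $\pi:F\to S$ be the scheme of filtrations whose factors have the same types as the $T_i$. It is of finite type. At the point of $F$ given by our filtration, the following hold.
\begin{itemize}
\item[(a)] If $\bbH^1(C_-)=0$, then $\pi$ is smooth.
\item[(b)] A tangent vector to $S$ at $o$ lifts to $F$ if and only if its class in $\Ext^1(X,X)$ maps to zero in $\bbH^1(C_-)$.
\end{itemize}

\section{The general triple of a given type}

Fix a type $t$ with $n_1,n_2\geq1$ and put $\tau=\mu_\alpha(t)$. Let $B_i$ be the balanced bundle of rank $n_i$ and degree $d_i$, and put $H=\Hom(B_2,B_1)$. By the \emph{general triple} of type $t$ we mean $X=(B_1,B_2,\varphi)$ with $\varphi$ outside a suitable countable union of proper closed subsets of $H$.

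\subsection{Triples of small width}

\begin{proposition}\label{width}
Let $T$ be a triple of type $t$ and of width less than $2$. Then any open substack of the stack of triples which contains $T$ contains $(B_1,B_2,\varphi)$ for all $\varphi$ in a dense open subset of $H$.
\end{proposition}

\begin{proof}
Write $T=(E_1,E_2,\varphi)$. By Lemma \ref{ext2} we have $\Ext^2(T,T)=0$, so $T$ has a versal deformation over a smooth irreducible base. We show that both maps $\Ext^1(T,T)\to H^1(\sEnd E_i)$ are surjective. Consider the exact sequence
$$
\Ext^1(T,T)\longrightarrow H^1(\sEnd E_1)\oplus H^1(\sEnd E_2)\longrightarrow H^1(\sHom(E_2,E_1)).
$$
By Serre duality, the linear forms on the middle term which vanish on $\Ext^1(T,T)$ are the pairs $(\varphi\psi,-\psi\varphi)$ with $\psi:E_1\to E_2(-2)$.

Suppose that such a pair equals $(\xi,0)$ with $\xi\neq0$. Then $\xi\varphi=\varphi\psi\varphi=0$, so $\xi$ is a non-zero map $\coker\varphi\to E_1(-2)$. Some line bundle summand $L$ of $E_1$ therefore satisfies $\deg L-2\geq\tau_-(T)$. As $\deg L\leq\tau_+(T)$, the width is at least $2$.

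Suppose that such a pair equals $(0,\xi)$ with $\xi\neq0$. Then $\varphi\xi=0$, so $\xi$ is a non-zero map $E_2\to(\ker\varphi)(-2)$. Some line bundle summand $L$ of $\ker\varphi$ satisfies $\deg L-2+\alpha\geq\tau_-(T)$. As $\deg L+\alpha\leq\tau_+(T)$, the width is again at least $2$.

Both cases are excluded, which proves the surjectivity. So for each $i$, the $i$-th bundle is balanced on a dense open subset of the base. These two subsets meet inside any neighbourhood of $T$. The given open substack thus has a non-empty open inverse image in $H$.
\end{proof}

Stability and semistability are open conditions. Hence \emph{$t$ is stable (resp.\ semistable) if and only if the general triple of type $t$ is}. For stable objects, compare \cite{LN,PP}. We shall also need the proposition for unstable $T$, through the following consequence.

\begin{corollary}\label{deform}
Let $T_1,\dots,T_s$ be semistable triples whose slopes differ by less than $2$ and whose types add up to $t$. Assume that $\Ext^1(T_i,T_j)=0$ for all $i<j$. Then the general triple of type $t$ has a filtration whose factors have the types of $T_1,\dots,T_s$, in this order.
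\end{corollary}

\begin{proof}
The obvious filtration of $T_1\oplus\dots\oplus T_s$ has $\bbH^1(C_-)=0$. By (a), all triples in a neighbourhood of this direct sum have a filtration of the same kind. Now apply Proposition \ref{width}.
\end{proof}

\subsection{Filtrations of the general triple}

\begin{lemma}\label{general}
Let $t$ be admissible and let $X=(B_1,B_2,\varphi)$ be the general triple of type $t$.

(i) The map $\varphi$ has maximal rank at the generic point. If $n_1\neq n_2$, it has maximal rank at every point.

(ii) For an elementary triple $S$ we have $\Hom(S,X)=0$ if $\mu_\alpha(S)>\tau$, and $\Hom(X,S)=0$ if $\mu_\alpha(S)<\tau$. If $t$ is strictly admissible, both spaces vanish also for $\mu_\alpha(S)=\tau$.

(iii) For every filtration of $X$, the map $\Ext^1(X,X)\to\bbH^1(C_-)$ is zero.
\end{lemma}

\begin{proof}
Since $\lceil\mu_2\rceil\leq\lfloor\mu_1\rfloor$, the bundle $\sHom(B_2,B_1)$ is globally generated. Matrices of non-maximal rank have codimension $|n_1-n_2|+1$, and (i) follows.

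Assume $n_1>n_2$, so that $B_1$ is an extension of the bundle $Q=\coker\varphi$ by $B_2$. On a curve $H^1$ commutes with base change. The extension class therefore extends to any deformation of $Q$ over an affine base. The middle term remains balanced on an open subset of the base. Taking a versal deformation of $Q$, we see that $\coker\varphi$ is balanced for general $\varphi$. Its slope is $\nu$. Dually, if $n_1<n_2$ then $\ker\varphi$ is balanced of slope $\nu$. Assertion (ii) is now read off from (\ref{elem}) and (\ref{adm}).

For (iii), consider the schemes of filtrations $F\to H$. There are countably many of them. Stratify each into finitely many smooth varieties. By generic smoothness, every stratum is submersive over a dense open subset of $H$. So for general $\varphi$, every tangent vector to $H$ at $\varphi$ lifts at every filtration of $X$. The map $H\to\Ext^1(X,X)$ is surjective because $H^1(\sEnd B_i)=0$. We conclude by (b).
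\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{key}
Assume that $n_1\geq n_2$ and that we are in one of the following cases.
\begin{itemize}
\item[(A)] The type $t$ is admissible and not semistable.
\item[(B)] The type $t$ is semistable and not stable.
\end{itemize}
In case (A), give the general triple $X$ its Harder--Narasimhan filtration. In case (B), give it a filtration with $s=2$, where $T_1$ is stable of slope $\tau$. Then the factors are semistable, their slopes $\tau_1\geq\dots\geq\tau_s$ satisfy $\tau_1-\tau_s\leq1$, and
$$
\Ext^1(T_i,T_j)=\Ext^2(T_i,T_j)=0\qquad\text{for all }i<j .
$$
\end{proposition}

\begin{proof}
We first prove that $\tau_1-\tau_s\leq1$ in case (A). Put $Y=X_{s-1}$ and consider the maps
$$
\Ext^1(X,X)\longrightarrow\Ext^1(X,T_s)\longrightarrow\Ext^1(Y,T_s).
$$
The first is surjective: $\varphi$ is injective, so $\Ext^2(X,Y)=0$ by (\ref{serre}). The second is surjective because $\Ext^2(T_s,T_s)=0$ by Lemma \ref{ext2}. The composite is zero by Lemma \ref{general}(iii), applied to the filtration $0\subset Y\subset X$. Hence $\Ext^1(Y,T_s)=0$, and $\calK(Y,T_s)(1)$ is globally generated by (\ref{gg}).

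The morphism $\varphi_s$ of $T_s$ is non-zero. Otherwise $X$ would have an elementary quotient of slope $\tau_s<\tau$, against Lemma \ref{general}(ii).

Let us work at the generic point of $\bbP^1$. Choose a vector $v$ with $\varphi_s(v)\neq0$. The first bundle of $T_1$ is non-zero since $\varphi$ is injective. So there is a linear form $\lambda$ on the first bundle of $Y$ which does not vanish on that of $T_1$. The pair
$$
\big(\lambda\otimes\varphi_s(v),\ (\lambda\circ\varphi)\otimes v\big)
$$
is a rational section of $\calK(Y,T_s)$ with non-zero restriction to $T_1$. By global generation, some morphism $Y(-1)\to T_s$ is non-zero on $T_1(-1)$. Then $\tau_1-1\leq\tau_s$ by (\ref{homslope}).

In both cases Lemma \ref{ext2} now gives $\Ext^2(T_i,T_j)=0$ for all $i,j$. In particular $\bbH^2(C_+)=0$, so $\Ext^1(X,X)\to\bbH^1(C_-)$ is surjective. By Lemma \ref{general}(iii) we obtain $\bbH^1(C_-)=0$.

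In case (B) this is the required vanishing. In case (A), each $C(T_i,T_j)$ with $i<j$ has hypercohomology in degree $1$ only. Therefore $\dim\bbH^1(C_-)=\sum_{i<j}\dim\Ext^1(T_i,T_j)$, and every term is zero.
\end{proof}

\subsection{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let us prove (i). The statement is invariant under duality, so we assume $n_1\geq n_2$.

Suppose that $t$ is admissible and not semistable. The Harder--Narasimhan factors of the general triple satisfy $\Hom(T_i,T_j)=0$ for $i<j$. By Proposition \ref{key} their types form an obstruction.

Conversely, a type which is not admissible is not semistable, by Lemma \ref{necessary}. Suppose that $t$ has an obstruction, and choose semistable triples $T_i$ of type $t_i$. For $i<j$ we have $\Hom(T_i,T_j)=0$ by (\ref{homslope}) and $\Ext^2(T_i,T_j)=0$ by Lemma \ref{ext2}. As $\chi(t_i,t_j)=0$, we get $\Ext^1(T_i,T_j)=0$. By Corollary \ref{deform} the general triple has a subtriple of type $t_1$, whose slope exceeds $\tau$. So $t$ is not semistable.

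Let us prove (ii), now without assumption on the ranks. Let $t$ be semistable and let $X$ be the general triple. All the triples below are semistable of slope $\tau$, so $\Ext^2$ vanishes between any two of them.

If $X$ is not stable, choose a stable subtriple $S$ of slope $\tau$. The map $\Ext^1(X,X)\to\Ext^1(S,X/S)$ is surjective, and it is zero by Lemma \ref{general}(iii). The types $t'$ of $S$ and $t''$ of $X/S$ thus satisfy $\chi(t',t'')\geq0$.

Conversely, let $t=t'+t''$ be as in the statement. Fix a semistable triple $T''$ of type $t''$.

If $\Hom(S,T'')=0$ for some stable $S$ of type $t'$, then $\chi(t',t'')\geq0$ forces $\Ext^1(S,T'')=0$. By Corollary \ref{deform}, $X$ has a subtriple of type $t'$ and is not stable.

Otherwise, every stable $S$ of type $t'$ is a Jordan--H\"older factor of $T''$. There are then finitely many such $S$ up to isomorphism. They form a smooth open substack, so $\Ext^1(S,S)=0$ and $\chi(t',t')=1$. Hence $\chi(t',t)\geq1$, which gives $\Hom(S,X)\neq0$. As $S$ has smaller total rank than $X$, again $X$ is not stable.
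\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $t$ is semistable then so is $Nt$, by taking direct sums. Admissibility is the same condition for $t$ and $Nt$. An obstruction for $t$, multiplied by $N$, is an obstruction for $Nt$. This proves (i).

If $t$ is stable for two values of $\alpha$, then the general triple is stable for both. It is stable in between because slopes are affine functions of $\alpha$. By Proposition \ref{width}, the stable points of $H$ have dense image in $\calN_\alpha(t)$, which is therefore irreducible and unirational. For two values of $\alpha$, the triples which are stable for both form a non-empty open subset of each moduli space.
\end{proof}

\section{Explicit criteria}

\subsection{Re-writing the Euler form}

In this subsection we allow the degrees of a type to be real. To \emph{twist} a type by $c\in\mathbb R$ means to replace $d_i$ by $d_i+cn_i$. For a type of slope $\tau$ with non-zero ranks, put
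$$
x=\tau-\mu_1,\qquad y=\mu_2+\alpha-\tau,\qquad w=\frac\alpha2-x,\qquad z=\frac\alpha2-y .
$$
We call these the \emph{coordinates} of the type. They are unchanged by twisting, and $n_1x=n_2y$. By Lemma \ref{necessary}(i) they are non-negative for a semistable type. A direct computation gives
\begin{equation}\label{coord}
x=\frac{n_2}{n}(\alpha-\alpha_m),\qquad y=\frac{n_1}{n}(\alpha-\alpha_m).
\end{equation}
If $n_1=n_2$ then $w=z=\alpha_m/2$. If $n_1>n_2$ then
\begin{equation}\label{coord2}
z=\frac{n_1-n_2}{2n}(\alpha_M-\alpha),\qquad\nu-\tau=\frac{2n_2\,z}{n_1-n_2}=\frac{n_2}{n}(\alpha_M-\alpha).
\end{equation}

Let $u$ and $u'$ be two types, with non-zero ranks $(a_1,a)$ and $(b_1,b)$ and coordinates $x,y,z,w$ and $x',y',z',w'$. Put
$$
m=a_1-a,\qquad m'=b-b_1,\qquad R=mb_1+ab,\qquad\delta=\mu_\alpha(u)-\mu_\alpha(u').
$$

\begin{lemma}\label{form}
We have $\chi(u,u')=R(1-\delta)-\Delta$, where
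\begin{align}
\Delta&=mb\,y'+ab\,z'+a(2b_1-b)\,z\label{D1}\\
&=b_1(m\,x'+a\,w')+a(m'y+b_1z).\label{D2}
\end{align}
\end{lemma}

\begin{proof}
Twisting $u'$ by $c$ adds $Rc$ to $\chi(u,u')$, and twisting $u$ by $c$ subtracts $Rc$. We may therefore assume that both slopes are $0$. The degrees of $u$ are then $(-ay,\,a(y-\alpha))$, and those of $u'$ are $(-by',\,b(y'-\alpha))$. Formula (\ref{euler}) gives
$$
\chi(u,u')=R-mb\,y'+ab(y'-y)-ab_1(\alpha-2y).
$$
Since $y'-y=z-z'$ and $\alpha-2y=2z$, we obtain (\ref{D1}). To pass to (\ref{D2}), use $by'=b_1x'$ and $bz'=m'(y+z)+b_1w'$.
\end{proof}

\begin{lemma}\label{extreme}
Keep the notation of Proposition \ref{key}. In case (B), assume that $t$ is strictly admissible.

(i) No elementary triple of slope $\geq\tau_1$ maps non-trivially to $T_1$. Likewise $T_s$ maps non-trivially to no elementary triple of slope $\leq\tau_s$.

(ii) Both ranks of $T_1$ and both ranks of $T_s$ are non-zero. The morphism of $T_1$ is injective and is not an isomorphism.

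(iii) If $j\geq2$ and the second bundle of $T_j$ is non-zero, then $y(T_j)\geq y(T_1)-1$, where $y(T_j)=\mu_2(T_j)+\alpha-\tau_j$.
\end{lemma}

\begin{proof}
Assertion (i) follows from Lemma \ref{general}(ii), because $T_1$ is a subtriple and $T_s$ is a quotient of $X$. By (i), neither $T_1$ nor $T_s$ is a direct sum of elementary triples. Together with the injectivity of $\varphi$, this gives (ii).

For (iii), let $F$ and $F'$ be the second bundles of $T_1$ and $T_j$. As the morphism of $T_1$ is injective, the projection $\calK(T_1,T_j)\to\sHom(F,F')$ is surjective at the generic point. By Proposition \ref{key} and (\ref{gg}), the bundle $\sHom(F,F')(1)$ is generically generated by its global sections. Its degree is thus non-negative, that is, $\mu_2(T_j)\geq\mu_2(T_1)-1$. Since $\tau_j\leq\tau_1$, we are done.
\end{proof}

\subsection{Large values of $\alpha$}\label{large}

\begin{proof}[Proof of Theorem \ref{closed}]
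The type $(1,1,e,e)$ is that of an elementary triple, so it is stable. The general triple of type $(r,r,r(e+1),re)$ is a general pencil of $r\times r$ matrices. It is a direct sum of $r$ triples, and so it is not stable for $r\geq2$. In all other cases the conditions are necessary by Lemma \ref{necessary}.

For the sufficiency we may assume $n_1\geq n_2$. Suppose that $t$ is admissible and not semistable, or that it is strictly admissible, semistable and not stable. Then Proposition \ref{key} and Lemma \ref{extreme} apply. By Lemma \ref{extreme}(ii) we have $n_2\geq2$. It remains to show that $\alpha/2\leq n_1-1$, unless we are in case (B) and $t$ is of the form $(r,r,r(e+1),re)$.

Let $u$ and $u'$ be the types of $T_1$ and $T_s$. We have
$$
a,\,b,\,b_1\geq1,\qquad m\geq0,\qquad m+a+b_1\leq n_1,\qquad a+b\leq n_2\leq n_1 .
$$
All coordinates are non-negative, and $\delta\geq0$. Proposition \ref{key} gives $\chi(u,u')\geq0$, so that $\Delta\leq R(1-\delta)\leq R$.
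\medskip

\noindent\emph{Case 1: $b>b_1$.} We use (\ref{D2}) and the relations $x'+w'=y+z=\alpha/2$. If $m\geq1$, then
$$
(b_1+a)\frac\alpha2\leq\Delta\leq R=a_1b_1+am'\leq(n_1-1)(b_1+a).
$$
If $m=0$, then $a\alpha/2\leq\Delta\leq ab$. Either way $\alpha/2\leq n_1-1$.
\medskip

\noindent\emph{Case 2: $b\leq b_1$ and $m\geq1$.} We use (\ref{D1}). If $z'\leq1$, then $mby'\leq mb_1+ab(1-z')$. Hence $y'\leq b_1+a(1-z')$, and
$$
\frac\alpha2=y'+z'\leq b_1+a\leq n_1-1 .
$$
If $z'>1$, we use Lemma \ref{extreme}(iii) in the form $z\geq z'-1$. The inequality $\Delta\leq R$ then yields
$$
mb\,y'+2ab_1(z'-1)\leq mb_1 .
$$
So $y'/b_1+(z'-1)/m\leq1$, and $\alpha/2-1\leq\max(b_1,m)\leq n_1-2$.
\medskip

\noindent\emph{Case 3: $b\leq b_1$ and $m=0$.} If we had $n_1>n_2$, the morphism of the saturated subtriple $T_1$ would be injective at every point by Lemma \ref{general}(i). It would then be an isomorphism, against Lemma \ref{extreme}(ii). So $n_1=n_2$. The morphism of the quotient $T_s$ is generically surjective, and therefore $b=b_1$. The inequality $\chi(u,u')\geq0$ becomes
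\begin{equation}\label{hecke}
\delta+z+z'\leq1,
\end{equation}
where $2z=\mu_1(T_1)-\mu_2(T_1)$ and $2z'=\mu_1(T_s)-\mu_2(T_s)$.

Put $\sigma=\tau_1-\alpha/2$. By Lemma \ref{necessary}(i), the summands of the first bundle of $T_1$ have degree $\geq\sigma$. By Lemma \ref{extreme}(i), those of the second bundle have degree $<\sigma$. Hence $2z\geq1$, with equality only if these bundles are $\calO(e+1)^a$ and $\calO(e)^a$ for some $e$.

In the same way, the summands of the first bundle of $T_s$ have degree $>\tau_s-\alpha/2$, and those of the second have degree $\leq\tau_s-\alpha/2$. Hence $2z'\geq1$, with the same description of the case of equality.

By (\ref{hecke}) we get $\delta=0$ and $z=z'=1/2$. So we are in case (B), we have $s=2$, and the two factors have the same value of $e$. Thus $t=(r,r,r(e+1),re)$ with $r=a+b\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
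Each of the two conditions implies $\alpha>\alpha_m\geq2n_1-2$. So Theorem \ref{closed} applies, and its exceptions do not occur since $\alpha_m\geq2$. In coordinates, strict admissibility reads
\begin{equation}\label{strict}
x>\{-\mu_1\},\quad y>\{\mu_2\},\quad w>\{\mu_1\},\quad z>\{-\mu_2\},\qquad\nu-\tau>\{\nu\}\ \text{ if }n_1>n_2 .
\end{equation}
By (\ref{coord}) we have $w\geq\alpha_m/2\geq1$, so the condition on $w$ is automatic. So is the condition on $z$ when $n_1=n_2$. By (\ref{coord}) and (\ref{coord2}), the remaining conditions are those of the corollary.
\end{proof}

\subsection{Bounds in terms of the ratio of the ranks}\label{uniform}

\begin{proof}[Proof of Theorem \ref{ratio}]
By (\ref{coord}) and (\ref{coord2}), the hypotheses say that
\begin{equation}\label{margin}
n_2\,y(t)>6n_1\qquad\text{and}\qquad n_2\,z(t)>6n_1 .
\end{equation}
It follows that $x(t)>6$ and $w(t)\geq z(t)>6$, and that $\nu-\tau>12$ if $n_1>n_2$. So $t$ is strictly admissible by (\ref{strict}).

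Suppose that $t$ is not stable, and let $t_1,\dots,t_s$ be the types of the factors in Proposition \ref{key}. Let $u_j$ be the twist of $t_j$ by $\tau-\tau_j$. Put $u=u_1$ and $u'=u_2+\dots+u_s$. Both have slope $\tau$, so $\delta=0$. Their ranks are non-zero and $m\geq0$, by Lemma \ref{extreme}(ii). We note four properties.

First, the coordinates of $u$ and $u'$ are non-negative. Indeed, for fixed slope the bounds of Lemma \ref{necessary}(i) give linear inequalities between ranks and degrees, and these pass to sums.

Secondly, $y'$ is a weighted average of the numbers $y(T_j)$ with $j\geq2$. Lemma \ref{extreme}(iii) gives
\begin{equation}\label{one}
y\leq y'+1,\qquad z'\leq z+1 .
\end{equation}

Thirdly, $\Delta\leq R$. Indeed, if $T_j$ has ranks $(c_1,c_2)$ with $j\geq2$, then
$$
\chi(u_1,u_j)=\chi(t_1,t_j)+(mc_1+ac_2)(\tau_1-\tau_j)\geq0 .
$$

Finally, $|\tau-\tau_j|\leq1$ for all $j$. Hence $ay+by'$ differs from $n_2y(t)$ by at most $n_2$, and likewise for $z$. By (\ref{margin}),
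\begin{equation}\label{five}
ay+by'>5n_1,\qquad az+bz'>5n_1 .
\end{equation}

We now contradict (\ref{five}). Put $B=\max(b,b_1)\leq n_1$, so that $\Delta\leq R\leq a_1B$.

Assume that $b>2b_1$. Then $B=b<2m'$, and $m\geq m'$ because $n_1\geq n_2$. By (\ref{D2}) and $b_1x'=by'$,
$$
m'(by'+ay)\leq\Delta<2a_1m' .
$$
So $ay+by'<2n_1$, which is impossible.

Assume that $b\leq2b_1$. All terms of (\ref{D1}) are non-negative, so
\begin{equation}\label{terms}
mb\,y'\leq a_1B,\qquad ab\,z'\leq a_1B .
\end{equation}
Moreover $ab_1z\leq\Delta$, by (\ref{D1}) if $b\leq b_1$ and by (\ref{D2}) if $b>b_1$. As $B\leq2b_1$, this gives $az\leq2a_1$. There remain three possibilities.
\begin{itemize}
\item If $a\geq b$, then $bz'\leq b+az$ by (\ref{one}). So $az+bz'\leq4a_1+b\leq5n_1$.
\item If $a\geq a_1/2$, then $bz'\leq2B$ by (\ref{terms}). So $az+bz'\leq4n_1$.
\item If $a<b$ and $a<a_1/2$, then $m>a_1/2$, and $by'\leq2B$ by (\ref{terms}). Also $ay\leq a+by'$ by (\ref{one}). So $ay+by'\leq a+4B\leq5n_1$.
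\end{itemize}
Each of them contradicts (\ref{five}).
\end{proof}

\subsection{Example: triples with $n_2=2$}\label{examples}

In the obstructions below both summands have $n_2=1$. Their (semi)stability is therefore given by Theorem \ref{closed} for every $\alpha$.

\begin{example}
Let $e\geq2$, and consider
$$
t_1=(e+1,1,0,-e),\qquad t_2=(1,1,0,-e-1),\qquad t=t_1+t_2=(e+2,2,0,-2e-1).
$$
Write $\alpha=e+1+\beta$ with $0<\beta<e+1$. Then $t_1$ and $t_2$ are stable, of slopes $(\beta+1)/(e+2)$ and $\beta/2$. We have
$$
\chi(t_1,t_2)=0,\qquad\chi(t_2,t_1)=2-(e+1)^2<0 .
$$
For $\beta<2/e$ the pair $(t_1,t_2)$ is an obstruction. On the other hand, $t$ is strictly admissible for $1/(e+2)<\beta<2/e$. So Theorem \ref{closed} fails for these values of $\alpha$, all of which exceed $n_1-1$.

At $\beta=2/e$ the two slopes agree. Let $T_1$ and $T_2$ be stable triples of types $t_1$ and $t_2$ for this value. There is a non-split extension $0\to T_1\to T\to T_2\to0$, and $T_1$ is the only proper subtriple of $T$ with the same slope. Hence $T$ is stable when $\beta$ is slightly larger than $2/e$. By Corollary \ref{cor}(ii), the interval of stability of $t$ starts exactly at $e+1+2/e$.
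\end{example}

\begin{example}
Consider the following three types.
$$
\begin{array}{|c|c|c|c|}
\hline
\text{type}&\text{slope}&\text{strictly admissible for}&\text{expected dimension }1-\chi\\
\hline
t_1=(3,1,-1,-3)&(\alpha-4)/4&4<\alpha<8&2\\
t_2=(4,1,0,-4)&(\alpha-4)/5&4<\alpha<9&4\\
t=(7,2,-1,-7)&2(\alpha-4)/9&4<\alpha<38/5&9\\
\hline
\end{array}
$$
We have $t=t_1+t_2$ and $\chi(t_1,t_2)=16+0-16=0$. Thus $(t_1,t_2)$ is an obstruction whenever $t$ is strictly admissible, and $\calN_\alpha(t)$ is empty for every $\alpha$. Here both Harder--Narasimhan factors of the general triple move in moduli spaces of positive dimension.
\end{example}

\end{document}
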